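\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{conv}[thm]{Convention}

\newcommand{\MSO}{\mathsf{MSO}}
\newcommand{\BMSO}{\mathsf{BMSO}}
\newcommand{\Fin}{\mathsf{Fin}}
\newcommand{\Sep}{\mathsf{Sep}}
\newcommand{\Excl}{\mathsf{Excl}}
\newcommand{\Root}{\mathsf{Root}}
\newcommand{\Par}{\mathsf{Par}}
\newcommand{\Prop}{\mathsf{P}}
\newcommand{\Opp}{\mathsf{O}}
\newcommand{\Dir}{\mathcal{D}}
\newcommand{\MM}{\mathfrak{M}}
\newcommand{\TT}{\mathfrak{T}}
\newcommand{\GG}{\mathcal{G}}
\DeclareMathOperator{\dom}{dom}
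\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\tg}{tag}

\begin{document}

\title[A Complete Calculus for MSO on Bounded Tree-Width]
{A Complete Calculus for Monadic Second-Order Logic on Countable Structures of Bounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives one deduction system for Monadic Second-Order Logic ($\MSO$), with a finiteness predicate, which is complete on countable structures of bounded tree-width and on countable linear orders. Its axioms are comprehension, induction on finite sets, and a scheme expressing the Baire Category Theorem. They hold in every countable structure and mention neither trees nor games.

For graphs with quantification over sets of edges, the result is optimal. If the theory of a definable class of countable graphs is recursively enumerable at all, then it is axiomatized over our system by a single sentence. We also show that without the Baire scheme, the natural theory of the infinite binary tree is undecidable.

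The central step is to construct a decomposition of an infinite graph inside an arbitrary Henkin model of the axioms.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This paper gives one deduction system for Monadic Second-Order Logic ($\MSO$) which is complete on countable structures of bounded tree-width and on countable linear orders. The monadic theories of these classes are known to be decidable, by interpretation in the infinite binary tree~\cite{Rab69,Cou89}. Such interpretations do not provide axioms, because the tree in which a graph or an order is interpreted is not available inside that graph or order.

Axiomatizations have therefore been found case by case. Siefkes~\cite{Sie70} showed that the Peano axioms with comprehension are complete on $\omega$-words (see also~\cite{Rib12}). B\"uchi and Siefkes~\cite{BS73} treated the countable ordinals and $\omega_1$, and Siefkes~\cite{Sie78} treated Weak $\MSO$ on the binary tree. Gheerbrant and ten Cate~\cite{GtC12} dealt with finite trees. Das and Riba~\cite{DR20} axiomatized $\MSO$ on the full $\Dir$-ary tree, for each finite $\Dir$. They add to a Peano-style theory $\MSO_\Dir$ a scheme asserting the positional determinacy of parity games, and they ask whether this scheme is independent. For the rational line, Gurevich and Shelah~\cite{GS79} characterized the chains with the same monadic theory, but this concerns the standard semantics and gives no deduction system.

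Our system, called $\BMSO$, is the same for all vocabularies. It has a predicate $\Fin$ for finite sets and three axiom schemes: comprehension, induction on finite sets, and a \emph{Baire Scheme}. The last one says that countably many dense requirements on a partial colouring can be met simultaneously. As in~\cite{DR20}, the axioms are recognizable in polynomial time.

Our Main Theorem~\ref{thm:main} states that $\BMSO$ is complete relative to each of the following: a sentence $\Sep_k$ which bounds the tree-width, the exclusion of a planar minor, and the axioms of linear orders. This covers trees of arbitrary countable branching, countable structures with one unary function, countable series-parallel graphs, and the rationals. In the presence of a definable linear order the predicate $\Fin$ is an abbreviation. So on $\Dir$-ary trees, the Baire Scheme replaces the determinacy scheme of~\cite{DR20} within the original language (Corollary~\ref{cor:pure}).

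Two further results delimit the theorem. First, for graphs with quantification over sets of edges, no effective system can be complete on a definable class beyond those covered by $\BMSO$ (Corollary~\ref{cor:boundary}). Second, the Baire Scheme cannot be dropped: the set of theorems of $\MSO_\Dir$ on the binary tree is undecidable (Theorem~\ref{thm:undec}). In particular the determinacy scheme is independent of $\MSO_\Dir$.

Our method is that of~\cite{Doe89,GtC12,Rib12}: we show that a sentence true in a Henkin model of the axioms has a standard model. There are three steps.

The first concerns trees in which the children of each node carry an arbitrary structure. We use automata whose transitions are $\MSO$-formulae, as in~\cite{Wal02}. Following~\cite{DR20}, we import McNaughton's Theorem~\cite{McN66} through Siefkes's completeness theorem. The Baire Scheme merges positional strategies, and this is enough to carry out the determinacy proof of~\cite{Zie98}.

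The second step reduces bounded tree-width to such trees. A Henkin model comes with no decomposition, so one has to be built, and coded by a fixed number of sets. We cut the graph into finite pieces using the separators of Robertson and Seymour~\cite{RS86a}. Each piece is identified by a finite connected set which runs only through that piece and its children. Identifying parts of a decomposition by connections of bounded overlap is an idea of Boja\'nczyk and Pilipczuk~\cite{BP16}, for finite graphs. We do not need their theorem, since our pieces may be arbitrarily large.

The third step treats linear orders. It adapts to Henkin models the composition method of Shelah~\cite{She75} and the condensation argument of L\"auchli and Leonard~\cite{LL66} (see also~\cite{CCP18}).

\subsection*{Outline}
The system $\BMSO$ is defined in~\S\ref{sec:prelim}. The three steps above occupy~\S\ref{sec:trees}, \S\ref{sec:tw} and~\S\ref{sec:chains}. They are combined in~\S\ref{sec:compl}, which states the completeness results. Finally, \S\ref{sec:undec} proves that $\MSO_\Dir$ is undecidable.

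%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: $\MSO$ with a Baire Scheme}
\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{The Language}
Fix a finite vocabulary of relation symbols of positive arity. There are two sorts, individuals $x,y,\dots$ and sets $X,Y,\dots$. Formulae are built from
\[
R(x_1,\dots,x_n),\qquad x=y,\qquad x\in X,\qquad \Fin(X)
\]
by Boolean connectives and quantifiers of both sorts. We write $M$ for the domain of individuals.

\begin{nota}[Functions]
Let $I$ and $\Lambda$ be finite sets, fixed outside the theory. A partial function $p$ from $M\times I$ to $\Lambda$ is represented by the tuple of sets $\{x : p(x,i)=\lambda\}$, for $i\in I$ and $\lambda\in\Lambda$. We quantify over such functions, much as in~\cite{DR20}, and over subsets of $M\times I$. We write $p\subseteq q$ when $q$ extends $p$.
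\end{nota}

\subsection{The Deduction System}

\begin{defi}[The Theory $\BMSO$]
The theory $\BMSO$ has the rules of classical two-sorted first-order logic, with equality on individuals and extensionality for sets, and the following axioms. All formulae may have parameters.
\begin{itemize}
\item \emph{Comprehension Scheme.} $(\exists X)(\forall x)[x\in X\leftrightarrow\theta(x)]$, for $X$ not free in $\theta$.

\item \emph{Finite Induction.} $\Fin(\emptyset)$, and $\Fin(X)\to\Fin(X\cup\{x\})$, and
\[
\theta(\emptyset)\;\wedge\;
(\forall\text{ finite }X)(\forall x)\big[\theta(X)\to\theta(X\cup\{x\})\big]
\;\longrightarrow\;(\forall\text{ finite }X)\,\theta(X).
\]

\item \emph{Baire Scheme.} With $p,q,g$ ranging over partial functions from $M\times I$ to $\Lambda$,
\begin{multline*}
(\exists p)\varphi(p)\;\wedge\;
(\forall p)(\forall\text{ finite }F)
\big[\varphi(p)\to(\exists q\supseteq p)\big(\varphi(q)\wedge\psi(q,F)\big)\big]\\
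\longrightarrow\;
(\exists g)(\forall\text{ finite }F)(\exists p\subseteq g)\big(\varphi(p)\wedge\psi(p,F)\big).
\end{multline*}
\end{itemize}
\end{defi}

In the Baire Scheme we call the $p$ satisfying $\varphi$ the \emph{conditions}, we call $\psi(-,F)$ the \emph{requirement} for $F$, and we call $g$ \emph{generic}. Conditions need not be finite. Requirements indexed by elements or pairs are the case where $\psi$ is trivial unless $F=\{x\}$ or $F=\{x,y\}$.

A structure is \emph{standard} if set variables range over all subsets and $\Fin$ has its usual meaning. Countable structures may be finite.

\begin{prop}\label{prop:sound}
Every countable standard structure satisfies $\BMSO$.
\end{prop}

\begin{proof}
For the Baire Scheme, list the finite sets as $F_0,F_1,\dots$. Choose conditions $p_0\subseteq p_1\subseteq\cdots$ with $\psi(p_n,F_n)$, and let $g$ be their union.
\end{proof}

\subsection{Henkin Models}
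A \emph{model} is a model of $\BMSO$ as a two-sorted first-order theory. It is thus a structure with a family of subsets, some of which are declared finite.

\begin{conv}
When we work in a model, ``set'', ``function'' and ``finite'' are meant in the sense of that model, and ``definable'' allows parameters. Numerical bounds such as $k$ and $m$, and sets of states or colours, are fixed outside the model.
\end{conv}

The \emph{$m$-type} of a model, possibly with named elements, is the set of sentences of quantifier rank at most $m$ that it satisfies. There are finitely many $m$-types, and each is defined by a sentence. An $m$-type is \emph{standard} if some countable standard structure has it. So ``the substructure induced on $A$, with the elements $\bar s$ named, has a standard $m$-type'' is expressed by a formula in $A$ and $\bar s$.

\begin{defi}
A model is \emph{pseudo-standard} if its $m$-type is standard for every $m$.
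\end{defi}

\begin{rem}\label{rem:closure}
Adding definable relations to a model, forgetting relations, and passing to the substructure induced on a non-empty set all yield models. These operations also preserve pseudo-standardness. Indeed, a sentence true in the new model translates to a sentence true in the old one, in which the parameters are existentially quantified.
\end{rem}

\begin{rem}[Gluing]\label{rem:glue}
Suppose that a model is the union of a fixed number of induced substructures. Suppose that these overlap only in named elements, and that every tuple in a relation lies in one of them. If each has a standard $m$-type, then so does the whole. To see this, replace each part by a countable standard structure of the same $m$-type, glue along the named elements, and play the Ehrenfeucht--Fra\"iss\'e game in each part separately. A set is finite if and only if its trace on each part is, by Lemma~\ref{lem:fin} below.
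\end{rem}

\subsection{Finite Sets and Choice}

\begin{lem}\label{lem:fin}
The following hold in every model.
\begin{enumerate}
\item Finite sets are closed under subsets and binary unions. A non-empty finite set has minimal and maximal elements for each definable partial order.
\item Suppose that $F$ is finite and that for each $x\in F$ there is a finite $K$ with $\theta(x,K)$. Then some finite set includes such a $K$ for each $x\in F$. In particular, definable finite unions of finite sets are finite.
\item Every non-empty definable family of finite sets has a $\subseteq$-minimal member.
\end{enumerate}
\end{lem}

\begin{proof}
Items (1) and (2) are direct applications of Finite Induction. For (3), let $\theta$ define the family. We show by induction on $F$ that for all $Y$, if some $X\subseteq F$ satisfies $\theta(X\cup Y)$ then a minimal one does. Consider $F\cup\{a\}$. If there is a solution $X\subseteq F$, a minimal one among these will do. Otherwise all solutions contain $a$, and we apply the induction hypothesis to $Y\cup\{a\}$.
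\end{proof}

\begin{rem}\label{rem:fin}
Given a definable linear order, let $\Fin'(X)$ say that every non-empty subset of $X$ has a least and a greatest element. Comprehension alone proves the Finite Induction axioms for $\Fin'$. Indeed, if an inductive property $\theta$ failed at such an $X$, there would be a least $x\in X$ such that it fails at $X\cap(-\infty,x]$. But $X\cap(-\infty,x)$ is empty or has a greatest element, so it satisfies $\theta$, a contradiction. It follows that $\Fin$ and $\Fin'$ agree in every model with a definable linear order.
\end{rem}

The next lemma generalizes the splicing axiom of B\"uchi and Siefkes~\cite{BS73}.

\begin{lem}[Choice]\label{lem:choice}
Consider a definable equivalence relation on a set of a model. Suppose that for each class $B$ there is $f:B\times I\to\Lambda$ with $\theta(B,f)$. Then there is one function whose restriction to $B\times I$ is such an $f$, for every class $B$.
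\end{lem}

\begin{proof}
The conditions are the $p$ whose domain is a union of sets $B\times I$, on each of which $p$ is as required. The requirement for $x$ is that the class of $x$, if any, be among these $B$.
\end{proof}

\begin{lem}\label{lem:unary}
A model whose relations are all unary is pseudo-standard.
\end{lem}

\begin{proof}
First, each infinite set $A$ splits into two infinite sets. For this, take as conditions the finite partial $2$-colourings of $A$, and require for $F$ that both colours occur outside $F$.

Now consider a position in an Ehrenfeucht--Fra\"iss\'e game between two models. Call \emph{cells} the Boolean atoms generated by the predicates and by the sets and points already played. With $j$ rounds left, Duplicator keeps the following invariant: corresponding cells are both infinite, or both finite with at least $2^j$ elements, or of equal size below $2^j$. When Spoiler cuts a cell into two infinite parts, she does the same. Otherwise she considers a finite part, taking one with fewer than $2^{j-1}$ elements if possible, and answers it with a set of the same size truncated at $2^{j-1}$. Points are answered by points. For each $m$, some countable standard structure satisfies the invariant initially.
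\end{proof}

\subsection{$\MSO$ on Infinite Words}
A linear order in a model is \emph{$\omega$-like} if it is non-empty, has no greatest element, and all its segments $(-\infty,x]$ are finite. By Lemma~\ref{lem:fin}, each of its non-empty subsets then has a least element, and each element but the first has a predecessor. So the completeness theorem of Siefkes, in the form of~\cite{Rib12} and~\cite[\S7]{DR20}, gives the following.

\begin{thm}[\cite{Sie70}]\label{thm:siefkes}
An $\omega$-like order in a model satisfies the same $\Fin$-free sentences as the standard structure $(\omega,<)$.
\end{thm}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Trees of Structures}
\label{sec:trees}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This Section shows that pseudo-standardness passes from the local structures of a tree to the whole tree.

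\begin{defi}[Trees of Structures]
A \emph{tree of structures} is a model with a unary relation $\Root$ and a parent relation $\Par$ among its relations, subject to the following. Here $\Ch(t)$ is the set of children of $t$, and the \emph{local structure} $L_t$ is the substructure induced on $\{t\}\cup\Ch(t)$.
\begin{enumerate}
\item[(T1)] There is exactly one root. It has no parent, and every other node has exactly one.
\item[(T2)] Every set which contains the root and is closed under children is $M$.
\item[(T3)] Every tuple in a relation lies in some $L_t$.
\end{enumerate}
\end{defi}

\begin{thm}\label{thm:tree}
A tree of structures whose local structures are all pseudo-standard is pseudo-standard.
\end{thm}

The proof is completed in~\S\ref{sec:trees:end}. Throughout this Section, ``equivalent'' means equivalent in all trees of structures, including the countable standard ones.

\subsection{Branches}
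Say that $s$ is an \emph{ancestor} of $t$ if $t$ belongs to every set which contains $s$ and is closed under children. By (T2), this is a partial order in which the ancestors of each node form a finite chain. A \emph{ray} is a non-empty convex chain with no last element, and a \emph{branch} is a ray containing the root. Rays are $\omega$-like.

Functions $M\to Q$ can be defined by recursion from parent to child. One takes the least subset of $M\times Q$ closed under the defining rule, and checks by (T2) that it is a function.

\begin{lem}\label{lem:branch}
Suppose that $U$ contains the root and that each $t\in U$ has a child $s\in U$ with $\theta(t,s)$. Then $U$ includes a branch whose consecutive nodes satisfy $\theta$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:choice}, some set $Y$ selects exactly one such child of each $t\in U$. Take the nodes all of whose ancestors, other than the root, lie in $Y$.
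\end{proof}

\subsection{Automata}

\begin{defi}[Automata]
An \emph{automaton} with free set variables $\bar X$ is a formula
\[
(\exists\rho:M\to Q)\Big[(\forall t)\,\delta^{L_t}(t,\bar X,\rho)\;\wedge\;
(\forall\text{ branch }\pi)\,\alpha^{\pi}(\bar X,\rho)\Big].
\]
Here $\delta$ is any formula, evaluated in $L_t$ on the restrictions of $\bar X$ and $\rho$. Similarly $\alpha$ is a $\Fin$-free formula of the language of order, evaluated in $\pi$. A witness $\rho$ is an \emph{accepting run}.

In a \emph{parity} automaton, each state $q$ has a priority $\Omega(q)\in\mathbb N$, and $\alpha$ says that the least priority occurring cofinally is even.
\end{defi}

\begin{lem}\label{lem:parity}
Every automaton is equivalent to a parity automaton.
\end{lem}

\begin{proof}
By McNaughton's Theorem, $\alpha$ is equivalent on $\omega$-words to a deterministic parity word automaton. This equivalence is a sentence true in $(\omega,<)$, so it holds on every branch by Theorem~\ref{thm:siefkes}. Add to $\rho(t)$ the state of the word automaton after reading the path from the root to $t$. This function exists by recursion, and $\delta$ can check that it is correct.
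\end{proof}

\subsection{Positional Determinacy}
Fix a parity automaton, a tree of structures and values for $\bar X$. \emph{Positions} are the elements $(t,q)$ of $M\times Q$, with priority $\Omega(q)$. A \emph{move} at $(t,q)$ is a function $f:\Ch(t)\to Q$ such that $\delta$ holds in $L_t$ when $t$ is labelled by $q$ and its children by $f$. We identify $f$ with its graph.

There are two players, $\Prop$ and $\Opp$. At a given position, $\Prop$ \emph{forces} a set $U$ of positions if some move is included in $U$, and $\Opp$ \emph{forces} $U$ if every move meets $U$. Thus a player forces $U$ if and only if the other does not force its complement.

A \emph{strategy} $\sigma$ of player $J$, with domain $D$, assigns to each $(t,q)\in D$ a subset of $\Ch(t)\times Q$ that $J$ forces at $(t,q)$. A \emph{play} of $\sigma$ is a ray labelled by states, whose positions all lie in $D$, and in which the position following $v$ always lies in $\sigma(v)$. It is won by $\Prop$ if it satisfies the parity condition, and by $\Opp$ otherwise.

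Let the positions be partitioned into three sets $V$, $Z_\Prop$ and $Z_\Opp$. A \emph{$J$-dominion} is a strategy $\sigma$ of $J$ with domain $D\subseteq V$, such that $\sigma(v)\subseteq D\cup Z_J$ for all $v\in D$ and such that $J$ wins all plays of $\sigma$.

\begin{lem}\label{lem:union}
There is a $J$-dominion whose domain includes the domains of all $J$-dominions.
\end{lem}

\begin{proof}
Let $W$ be the union of these domains. Code a dominion $\sigma$ with domain $D$ by the following partial function. It has value $1$ at each $(t,q)\in D$. For each child $s$ of such a $t$ and each $q'$, it records at $(s,(q,q'))$ whether $(s,q')\in\sigma(t,q)$. These codes are our conditions. The requirement for $t$ is that $D$ contain all positions of $W$ over $t$.

Given dominions $\sigma$ and $\sigma'$, use $\sigma$ on its domain and $\sigma'$ on the rest of the domain of $\sigma'$. The result is a dominion, because each of its plays is a play of $\sigma'$ or is eventually a play of $\sigma$. So each requirement can be met in at most $|Q|$ extensions.

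A generic function defines a strategy on $W$. Each $v\in W$ lies in the domain of a dominion with which this strategy agrees. By induction along the ray, a play from $v$ is a play of that dominion, so it is won by $J$.
\end{proof}

\begin{prop}[Positional Determinacy]\label{prop:det}
The set $V$ is the union of the domains of a $\Prop$-dominion and an $\Opp$-dominion.
\end{prop}

\begin{proof}
We reason by induction on the number of priorities in $V$, the case $V=\emptyset$ being trivial. Let $d$ be the least one. Let $J$ be the player favoured by $d$, and let $J'$ be the other. Let $\sigma'$ be a $J'$-dominion with largest domain $W$, and let $V_d$ consist of the positions of priority $d$ in $V\setminus W$.

Apply the induction hypothesis to $V'=V\setminus(W\cup V_d)$, with $W$ added to $Z_{J'}$ and $V_d$ added to $Z_J$. The resulting $J'$-dominion, together with $\sigma'$, is a $J'$-dominion for the original partition. Its domain is therefore empty. So we obtain, for the new partition, a $J$-dominion $\sigma$ with domain $V'$.

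At $v\in V_d$, player $J'$ does not force $W\cup Z_{J'}$, since otherwise $v$ could be added to $W$. Hence $J$ forces $(V\setminus W)\cup Z_J$ at $v$. Extend $\sigma$ to $v=(t,q)$ by taking all positions of that set over children of $t$. A play of the extended strategy either visits $V_d$ cofinally or is eventually a play of $\sigma$. In both cases $J$ wins it. We thus have a $J$-dominion with domain $V\setminus W$.
\end{proof}

\subsection{From Formulae to Automata}

\begin{lem}[Complementation]\label{lem:neg}
The negation of an automaton is equivalent to an automaton.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:parity}, consider a parity automaton, and take $V=M\times Q$. We claim that there is no accepting run if and only if the domain of some $\Opp$-dominion contains all positions over the root.

Suppose that there are both an accepting run $\rho$ and such a dominion $\sigma$, with domain $D$. Whenever $(t,\rho(t))\in D$, the move given by $\rho$ meets $\sigma(t,\rho(t))$. Lemma~\ref{lem:branch} yields a branch on which $\rho$ is a play of $\sigma$. This play is won by both players, which is absurd.

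If there is no such dominion, then by Proposition~\ref{prop:det} the domain of some $\Prop$-dominion $\sigma$ contains a position over the root. By Lemma~\ref{lem:choice}, choose a move inside $\sigma(v)$ for each $v$ in that domain. Following these moves by recursion gives an accepting run. This proves the claim.

The right-hand side of the claim is an automaton. It guesses the code of $\sigma$. That $\Opp$ forces $\sigma(t,q)$, and that $\sigma(t,q)\subseteq D$, are properties of $L_t$. Every ray is a final segment of a branch, so the winning of plays is a $\Fin$-free property of the labelled branches.
\end{proof}

\begin{prop}\label{prop:aut}
Every sentence is equivalent to a parity automaton.
\end{prop}

\begin{proof}
Represent individuals by singletons. The atomic formulae become $X\subseteq Y$, $\Fin(X)$, and $R(X_1,\dots,X_n)$, the last meaning that $R$ meets $X_1\times\dots\times X_n$. Automata are clearly closed under conjunction and $\exists X$, and they are closed under negation by Lemma~\ref{lem:neg}. By (T3), the formulae $X\subseteq Y$ and $\neg R(X_1,\dots,X_n)$ can be checked in the local structures.

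Finally, $X$ is finite if and only if there is $Y\supseteq X$ which is closed under parents, has finite intersection with each $L_t$, and includes no branch. If $X$ is finite, take its set of ancestors, which is finite by Lemma~\ref{lem:fin}. Conversely, suppose that such a $Y$ is infinite. Let $U\subseteq Y$ consist of the nodes with infinitely many descendants in $Y$. It contains the root, and each of its nodes has a child in $U$ by Lemma~\ref{lem:fin}. Lemma~\ref{lem:branch} then gives a branch in $Y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tree}}
\label{sec:trees:end}
Consider a sentence true in the given tree. Take an equivalent parity automaton, with an accepting run $\rho$ whose state at the root is $q_0$. We may assume that each state records the atomic type of the node that it labels, and that $\delta$ checks this throughout $L_t$. We may also assume that $\delta$ asserts that $\Par$ is exactly $\{t\}\times(L_t\setminus\{t\})$ in $L_t$, and that no element other than $t$ is a root.

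For $q\in Q$ and $S\subseteq Q$, call $(q,S)$ \emph{realizable} if $\delta$ has a countable standard model in which $t$ has state $q$ and $S$ is the set of states of the other elements. Since $L_t$ is pseudo-standard, the pair $(\rho(t),\rho[\Ch(t)])$ is realizable for every $t$.

Consider the finite parity game in which, from $q$, player $\Prop$ chooses a realizable $(q,S)$ and then $\Opp$ chooses the next state in $S$. A player who cannot move loses. This game is positionally determined~\cite{EJ91}.

Suppose that $\Opp$ wins from $q_0$ with a positional strategy $a$. Apply Lemma~\ref{lem:branch} to the nodes whose state can be reached from $q_0$ under $a$. We get a branch on which the child $s$ of $t$ always satisfies $\rho(s)=a(\rho(t),\rho[\Ch(t)])$. Every $\omega$-word of states which starts at $q_0$ and follows $a$ violates the parity condition. By Theorem~\ref{thm:siefkes} so does this branch, whereas $\rho$ is accepting.

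Hence $\Prop$ wins from $q_0$. For each state $q$ reachable under her positional strategy, fix a countable standard structure realizing her choice. Start from the structure for $q_0$, and repeatedly attach to each new element a copy of the structure for its state. Atomic types agree at the points of attachment. The result is a countable standard tree of structures with an accepting run, so it satisfies the sentence. This concludes the proof of Theorem~\ref{thm:tree}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Structures of Bounded Tree-Width}
\label{sec:tw}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

This Section turns a model of bounded tree-width into a tree of structures.

Graph notions refer to the Gaifman graph $G$, in which two distinct elements are adjacent if they occur in a common tuple of a relation. We write $N(A)$ for the set of elements outside $A$ with a neighbour in $A$. A non-empty set is \emph{connected} if it has no partition into two non-empty, non-adjacent sets. By Comprehension, each set is partitioned into its \emph{components}, which are connected and pairwise non-adjacent.

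If $C$ is connected and $x\in C$, the union of the finite connected subsets of $C$ containing $x$ has no neighbour in the rest of $C$, so it is $C$. By Finite Induction, each finite subset of $C$ lies in a finite connected subset of $C$.

\begin{defi}
For $k\geq1$, the sentence $\Sep_k$ says the following. For every $W$ with $|W|\leq2k+1$ there is $Z$ with $|Z|\leq k$ such that each component of $M\setminus Z$ contains at most $k$ elements of $W$.
\end{defi}

Finite graphs of tree-width less than $k$ satisfy $\Sep_k$, because some bag leaves at most half of $W$ in each component~\cite{RS86a}. This extends to infinite graphs by Lemma~\ref{lem:compact} below.

\begin{thm}\label{thm:tw}
Every model of $\Sep_k$ is pseudo-standard.
\end{thm}

In \S\ref{sec:tw:sep}--\ref{sec:tw:end} we work in a model $\MM$ of $\Sep_k$.

\subsection{Separators}
\label{sec:tw:sep}

\begin{lem}\label{lem:split}
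If $|N(A)|\leq2k$ and $x\in A$, then there is $Y$ with $x\in Y\subseteq A$ and $|Y|\leq k+1$, such that $|N(K)|\leq 2k$ for each component $K$ of $A\setminus Y$.
\end{lem}

\begin{proof}
Apply $\Sep_k$ to $W=N(A)\cup\{x\}$, and put $Y=(Z\cap A)\cup\{x\}$. Then $K$ avoids $Z$, and $N(K)\subseteq W\cup Z$. The elements of $N(K)\setminus Z$ lie in $W$ and in a single component of $M\setminus Z$. So there are at most $k$ of them.
\end{proof}

A \emph{vertex cover} is a set meeting every edge of $G$.

\begin{prop}\label{prop:cover}
If $\MM$ has a finite vertex cover $H$, then $\MM$ is pseudo-standard.
\end{prop}

\begin{proof}
Fix $m$. We show that for every non-empty $A$ with $|N(A)|\leq2k$, the structure induced on $A\cup N(A)$, with the elements of $N(A)$ named, has a standard $m$-type. The case $A=M$ is the Proposition. By Lemma~\ref{lem:fin}, consider a counterexample with $A\cap H$ minimal.

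If $A\cap H=\emptyset$, no tuple of a relation contains two distinct elements of $A$. The structure is then definable from unary relations and the named elements. It is pseudo-standard by Lemma~\ref{lem:unary} and Remark~\ref{rem:closure}.

Otherwise, apply Lemma~\ref{lem:split} to some $x\in A\cap H$. The set $S=N(A)\cup Y$ has at most $3k+1$ elements. For $T\subseteq S$, let $A_T$ be the union of the components $K$ of $A\setminus Y$ with $N(K)=T$. If $A_T$ is non-empty, then $N(A_T)=T$ has at most $2k$ elements and $A_T\cap H\subsetneq A\cap H$. So $A_T$ is not a counterexample. Every tuple of our structure lies in $S$ or in some $A_T\cup T$, and we conclude by Remark~\ref{rem:glue}.
\end{proof}

Fix a set $\Gamma$ of $3k+1$ colours. Given a partial colouring $\gamma$ with values in $\Gamma$, a connected set $K$ is \emph{rainbow} if $|N(K)|\leq2k$ and $\gamma$ is defined and injective on $N(K)$.

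\begin{lem}\label{lem:absorb}
Let $K$ be rainbow and uncoloured, and let $F\subseteq K$ be finite. There are a finite $H$ with $F\subseteq H\subseteq K$, and an extension of $\gamma$ to $H$, for which all components of $K\setminus H$ are rainbow.
\end{lem}

\begin{proof}
We use Finite Induction on $F$, starting from $H=\emptyset$. To add an element $x\notin H$, apply Lemma~\ref{lem:split} to $x$ and to its component $K'$ in $K\setminus H$. Add $Y$ to $H$, and colour it injectively with colours absent from $N(K')$. Each new component has its neighbours in $N(K')\cup Y$.
\end{proof}

\subsection{Decompositions}
Fix an element $o$.

\begin{defi}[Decompositions]
A \emph{decomposition} consists of the following definable data.
\begin{itemize}
\item A family of pairwise disjoint, non-empty finite sets, called \emph{pieces}, with a parent map satisfying (T1) and (T2), the root being $\{o\}$.
\item A colouring $\gamma:D\to\Gamma$ of the union $D$ of the pieces.
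\item For each piece $H$, an element $r(H)\in H$, a number $\tg(H)\in\{0,\dots,4k+1\}$, and sets $H\subseteq B(H)\subseteq C(H)$, where $B(H)$ is finite and connected.
\end{itemize}
These are subject to the following conditions.
\begin{enumerate}
\item[(D1)] $C(\{o\})=M$. The sets $C(H')$, for the children $H'$ of $H$, are distinct components of $C(H)\setminus H$.
\item[(D2)] All components of $C(H)\setminus H$ are rainbow.
\item[(D3)] If $H'$ is a child of $H$, then $B(H)\cap C(H')\subseteq H'$. Moreover $H'$ is adjacent to $H$, unless $H$ is the root.
\item[(D4)] The root has tag $0$. Any other piece $H$ has a non-zero tag, different from the tags of the pieces meeting $N(C(H))$ and from the tags of their parents.
\end{enumerate}
The decomposition is \emph{finite} if $D$ is finite, and \emph{total} if $D=M$.
\end{defi}

\begin{rem}\label{rem:dec}
If $K$ is a component of $C(H)\setminus H$, then $N(K)\subseteq H\cup N(C(H))$. Induction on the tree of pieces then gives the following.
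\begin{enumerate}
\item The strict ancestors of $H$ avoid $C(H)$ and cover $N(C(H))$. So for $H$ not the root, $C(H)$ is the component containing $H$ of the complement of its strict ancestors.
\item If $H$ and $H'$ are incomparable, then $C(H)$ and $C(H')$ are disjoint and non-adjacent. So adjacent pieces are comparable, and the only pieces meeting $C(H)$ are $H$ and its descendants.
\end{enumerate}
\end{rem}

The sets $B(H)$ and the tags serve to recover the tree of pieces from a bounded amount of information at each element.

\begin{lem}\label{lem:tags}
The following hold in a decomposition.
\begin{enumerate}
\item If distinct pieces $H,H'$ have the same tag, then $B(H)$ and $B(H')$ are disjoint and non-adjacent.
\item If the parent $H^-$ of $H$ is not the root, then $H^-$ is the only piece adjacent to $H$ with tag $\tg(H^-)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Neither piece is the root. Incomparable pieces are handled by Remark~\ref{rem:dec}, so let $H'$ be a strict descendant of $H$, and write $C'=C(H')$. By (D4), neither $H$ nor a child of $H$ meets $N(C')$. By (D3), it follows that $H'$ is not a child of $H$. So it is a strict descendant of a child $H_1$ of $H$, and
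\[
B(H)\cap\big(C'\cup N(C')\big)\;\subseteq\;
B(H)\cap\big(C(H_1)\cup N(C(H_1))\big)\;\subseteq\;H_1\cup H.
\]
Both $C'$ and $N(C')$ avoid $H_1\cup H$, so the left-hand side is empty. This suffices, since $B(H')\subseteq C'$.

(2) The piece $H^-$ is adjacent to $H$ by (D3). Let $H'$ be another piece adjacent to $H$. If $H'$ is a strict descendant of $H$, then $H$ meets $N(C(H'))$, and (D4) for $H'$ gives $\tg(H')\neq\tg(H^-)$. Otherwise $H'$ is a strict ancestor of $H^-$. It then meets $N(C(H^-))$, and we apply (D4) to $H^-$.
\end{proof}

\begin{defi}[Codes]
The \emph{code} of a decomposition is the following partial function $p$ on $M\times\{*,0,\dots,4k+1\}$. For each piece $H$, with tag $c$:
\begin{itemize}
\item for $x\in H$, the value $p(x,*)$ records $c$, the tag of the parent of $H$ (if any), the colour $\gamma(x)$, and whether $x=r(H)$;
\item $p(x,c)$ is $2$ on $H$, it is $1$ on $B(H)\setminus H$, and it is $0$ on $N(B(H))$.
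\end{itemize}
\end{defi}

This is a function by Lemma~\ref{lem:tags}(1), and fixed formulae recover the decomposition from it. The sets $B(H)$ with tag $c$ are the components of $\{x:p(x,c)\geq1\}$, and $H$ is the part with value $2$. Parents are given by Lemma~\ref{lem:tags}(2), and $C(H)$ by Remark~\ref{rem:dec}. Hence ``$p$ is the code of a finite decomposition'' is expressed by a formula. It says that the data so recovered form a finite decomposition whose code is $p$.

\begin{prop}\label{prop:dec}
$\MM$ has a total decomposition.
\end{prop}

\begin{proof}
We apply the Baire Scheme. The conditions are the codes $p$ of finite decompositions, and we write $D_p$ for the union of their pieces. The requirement for $F$ is $F\subseteq D_p$. The single piece $\{o\}$ gives a condition.

\begin{clm}\label{clm:dense}
For every condition $p$ and every $x\notin D_p$, there is a condition $q\supseteq p$ with $x\in D_q$.
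\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:dense}]
As $D_p$ is finite, there is a deepest piece $H$ with $x\in C(H)$. The component $K$ of $x$ in $C(H)\setminus H$ is not of the form $C(H')$ for a child $H'$ of $H$. So $K$ avoids $D_p$ by Remark~\ref{rem:dec}, and it is rainbow by (D2).

Let $F$ consist of $x$, of $B(H)\cap K$, and of an element of $K$ adjacent to $H$ if $H$ is not the root. Such an element exists because $C(H)$ is then connected. Lemma~\ref{lem:absorb} gives a finite $H'$ with $F\subseteq H'\subseteq K$, and an extension of $\gamma$. Make $H'$ a child of $H$, with $C(H')=K$. Take for $B(H')$ a finite connected set between $H'$ and $K$, and for $r(H')$ any element of $H'$. Since $|N(K)|\leq2k$, condition (D4) forbids at most $4k$ non-zero tags, so one is available. The code of the new decomposition extends $p$.
\end{proof}

By Finite Induction, every requirement can be met. Let $g$ be generic. It remains to check that the conditions included in $g$ fit together.

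Let $H$ be a piece of a condition $p\subseteq g$, and let $x\in H$. Its tag $c$ is read from $g(x,*)$. The set $B(H)$ is connected, $g(-,c)$ is at least $1$ on it, and $g(-,c)$ is $0$ on $N(B(H))$. So $B(H)$ is the component of $x$ in $\{y:g(y,c)\geq1\}$. Hence $B(H)$, $H$, $r(H)$, the colours on $H$ and the tag of its parent depend only on $g$ and $x$.

Given two conditions $p,q\subseteq g$, there is a third one, $p'\subseteq g$, with $D_p\cup D_q\subseteq D_{p'}$. By the above, the pieces of $p$ and of $q$ are pieces of $p'$. They have the same parents in $p'$ by Lemma~\ref{lem:tags}(2), and therefore the same sets $C(H)$ by Remark~\ref{rem:dec}. So the decompositions coded inside $g$ form a directed family under extension, and they cover $M$. Their union is definable, and is a total decomposition.

This concludes the proof of Proposition~\ref{prop:dec}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:tw}}
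\label{sec:tw:end}
Fix a total decomposition. By Remark~\ref{rem:dec}, every component of $C(H)\setminus H$ is $C(H')$ for a child $H'$ of $H$. We define a tree of structures $\TT$ with the same individuals and sets as $\MM$.

The root of $\TT$ is $o$. The children of $r(H)$ are the other elements of $H$, together with the $r(H')$ for the children $H'$ of $H$. All other nodes are leaves. The further relations of $\TT$ are as follows.
\begin{itemize}
\item Unary relations give the colours $\gamma$ and the set of all $r(H)$.
\item $E(r(H'),v)$ holds when $v\in N(C(H'))$ lies in the parent piece of $H'$.
\item For each $n$-ary relation $R$ of $\MM$ and each partial, non-total function $e$ from $\{1,\dots,n\}$ to $\Gamma$, there is a relation $R_e$ on the places outside $\dom e$. It holds of $\bar b$ if $\bar b$ lies in one piece $H$, and if we get a tuple of $R$ by inserting at each place $i\in\dom e$ an element of $N(C(H))$ with colour $e(i)$.
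\end{itemize}
Then $\TT$ is a model by Remark~\ref{rem:closure}, and it satisfies (T1)--(T3).

\begin{clm}\label{clm:recover}
The relations of $\MM$ are definable in $\TT$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:recover}]
The tree of pieces is definable in $\TT$. Given $H$ and a colour $c$, go from $H$ towards the root until the first piece $H_1$, possibly $H$ itself, such that $E(r(H_1),v)$ holds for some $v$ of colour $c$. Call this element $v(H,c)$, if it exists.

If $N(C(H))$ has an element of colour $c$, then that element is $v(H,c)$. This follows by induction on $H$. Indeed, the element is unique by (D2), and it lies either in the parent $H^-$ of $H$ or in $N(C(H^-))$.

The entries of a tuple of $R$ are pairwise equal or adjacent, so their pieces are pairwise comparable. If $H$ is the deepest of them, the entries outside $H$ lie in $N(C(H))$. Hence $R$ consists exactly of the tuples obtained from a tuple of some $R_e$, lying in a piece $H$, by inserting the elements $v(H,e(i))$.
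\end{proof}

\begin{clm}\label{clm:local}
The local structures of $\TT$ are pseudo-standard.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm:local}]
Only $L=L_{r(H)}$ needs attention. We may forget $\Par$, which is definable in $L$ from $r(H)$. Let $\pi:C(H)\to L$ fix $H$ pointwise and send $C(H')$ to $r(H')$, for each child $H'$ of $H$. The fibres of $\pi$ are connected in $G$, and adjacent elements of $L$ have adjacent fibres.

Given $W\subseteq L$ with $|W|\leq2k+1$, take $Z$ from $\Sep_k$ in $\MM$, and let $Z'=\pi[Z\cap C(H)]$. If $K$ is a component of $L\setminus Z'$, then $\pi^{-1}[K]$ is connected in $G$, avoids $Z$ and includes $K$. So $K$ contains at most $k$ elements of $W$. Thus $L$ satisfies $\Sep_k$. Since $H$ is a finite vertex cover of $L$, Proposition~\ref{prop:cover} applies to $L$.
\end{proof}

By Theorem~\ref{thm:tree} and Claim~\ref{clm:local}, $\TT$ is pseudo-standard. So is $\MM$, by Claim~\ref{clm:recover} and Remark~\ref{rem:closure}. This concludes the proof of Theorem~\ref{thm:tw}.\qed

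\subsection{Excluded Minors}
For a finite graph $P$, let $\Excl_P$ say that $P$ is not a minor of $G$. That is, there are no pairwise disjoint connected sets, indexed by the vertices of $P$, such that adjacent vertices have adjacent sets. We show that $\BMSO$ proves each instance of the Excluded Grid Theorem.

\begin{lem}\label{lem:compact}
In any model, if all finite induced subgraphs of $G$ satisfy $\Sep_k$, then so does $G$.
\end{lem}

\begin{proof}
Suppose that $\Sep_k$ fails for $W$. For each $Z$ with $|Z|\leq k$, some finite connected set avoids $Z$ and contains more than $k$ elements of $W$. Call it a \emph{witness} for $Z$. Iterating Lemma~\ref{lem:fin}(2), take finite sets $W=F_0\subseteq\dots\subseteq F_{k+1}$ such that $F_{i+1}$ includes a witness for each $Z\subseteq F_i$ with $|Z|\leq k$.

Any $Z\subseteq F_{k+1}$ with $|Z|\leq k$ avoids some $F_{i+1}\setminus F_i$. A witness in $F_{i+1}$ for $Z\cap F_i$ is then a witness for $Z$. So $\Sep_k$ fails in the subgraph induced on $F_{k+1}$.
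\end{proof}

\begin{prop}\label{prop:minor}
For each finite planar graph $P$ there is $k$ such that $\BMSO+\Excl_P\vdash\Sep_k$.
\end{prop}

\begin{proof}
By~\cite{RS86b} there is $k$ such that finite graphs with no minor $P$ have tree-width less than $k$. So every standard graph satisfies
\begin{equation}\label{eq:grid}
\Fin(M)\wedge\Excl_P\;\longrightarrow\;\Sep_k.
\end{equation}
In a model of $\Excl_P$, we show by Finite Induction that each finite induced subgraph $G[F]$ satisfies $\Sep_k$. Lemma~\ref{lem:compact} then concludes.

The case $|F|\leq1$ is trivial. Suppose that $G[F]$ is non-empty and satisfies $\Sep_k$, and let $x\notin F$. By Proposition~\ref{prop:cover}, $G[F]$ is pseudo-standard, and it remains so with a predicate for the neighbours of $x$. Take a countable standard structure of the same $m$-type, and add to it one vertex adjacent to the elements in that predicate. The result has the $m$-type of $G[F\cup\{x\}]$. So $G[F\cup\{x\}]$ is pseudo-standard. It therefore satisfies~\eqref{eq:grid}, and hence $\Sep_k$.
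\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Linear Orders}
\label{sec:chains}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A \emph{chain} is a model consisting of a linear order and unary relations, which we view as a colouring. This Section shows that chains are pseudo-standard. By Remark~\ref{rem:fin}, it is enough to consider $\Fin$-free formulae. An \emph{interval} is a non-empty convex set.

\subsection{Cofinal Sets and Gaps}

\begin{lem}\label{lem:cof}
The following hold in a chain.
\begin{enumerate}
\item Every non-empty set with no greatest element has an $\omega$-like cofinal subset.
\item If the order is dense and $a<b$, there is a \emph{gap} between $a$ and $b$. That is, there is an initial segment containing $a$ but not $b$, which has no greatest element and whose complement has no least element.
\end{enumerate}
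\end{lem}

\begin{proof}
(1) Work in the given set. The conditions are the functions from a segment $(-\infty,u]$ to $\{0,1\}$ which take value $1$ finitely often. The requirement for $x$ is that value $1$ be taken above $x$. For $g$ generic, take $g^{-1}(1)$.

(2) A condition gives value $0$ to $(-\infty,u]$ and value $1$ to $[v,\infty)$, for some $a\leq u<v\leq b$. The requirement for $x$ is $x\notin[u,v]$, and it can be met by density. For $g$ generic, take $g^{-1}(0)$.
\end{proof}

\subsection{Sums}
Following~\cite{She75}, we count blocks of quantifiers. Let $\bar\Lambda=(\Lambda_0,\dots,\Lambda_n)$ be a list of finite sets of colours, and let $A$ be a chain coloured by $f:A\to\Lambda_0$. We define its \emph{$\bar\Lambda$-type}, which is said to have \emph{depth} $n$.

For $n=0$, it records the colours that occur and the pairs $(f(x),f(y))$ with $x<y$. For $n>0$, it is the set of $\bar\Lambda'$-types of the expansions $(A,(f,h))$ with $h:A\to\Lambda_1$, where $\bar\Lambda'=(\Lambda_0\times\Lambda_1,\Lambda_2,\dots,\Lambda_n)$.

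There are finitely many formally possible $\bar\Lambda$-types, and each is definable. A type determines the type of depth $0$, and the types obtained by merging colours of $\Lambda_0$. Each $\Fin$-free sentence is decided by the $\bar\Lambda$-type for some $\bar\Lambda$, as one sees by representing individuals by singletons and taking a prenex form.

Consider a definable partition of a chain into intervals. By Lemma~\ref{lem:choice}, some set contains exactly one point of each part. We call the chain induced on this set the \emph{index} of the partition.

\begin{lem}[Sum Lemma]\label{lem:sum}
For each $\bar\Lambda$ there is a list $\bar\Theta$ of the same depth with the following property. The $\bar\Lambda$-type of a partitioned chain is a function of the $\bar\Theta$-type of its index, coloured by the $\bar\Lambda$-types of the parts. This function is the same in all models.
\end{lem}

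\begin{proof}
Depth $0$ is immediate. For positive depth, let $\bar\Theta'$ be given by the induction hypothesis for $\bar\Lambda'$. Put $\bar\Theta=(\Theta_0,\bar\Theta')$, where $\Theta_0$ is the set of $\bar\Lambda$-types, and let $u$ be the colouring of the index.

By Comprehension, an expansion $h$ of the chain induces a colouring $u'$ of the index by $\bar\Lambda'$-types, with $u'(j)\in u(j)$ for all $j$. Conversely, by Lemma~\ref{lem:choice}, each $u'$ with this property is induced by some $h$. The $\bar\Theta$-type of the index determines the set of $\bar\Theta'$-types of these $u'$. By the induction hypothesis, it determines the set of $\bar\Lambda'$-types of the expansions.
\end{proof}

\subsection{An Induction Principle}
A coloured chain is a \emph{shuffle} if it has no endpoints and if each colour that occurs in it occurs strictly between any two points.

\begin{lem}\label{lem:ind}
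Let $\tau$ be a definable map from the intervals of a chain to a fixed finite set. Suppose that $\tau(I\cup I')$ is a function of $\tau(I)$ and $\tau(I')$ whenever $I'$ immediately follows $I$. Let $\GG$ be a definable family of intervals which contains the singletons, and which contains $I$ in each of the following cases.
\begin{enumerate}
\item[(a)] $I$ is the union of two consecutive members of $\GG$.
\item[(b)] $I$ has an $\omega$-like cofinal subset $Y$ starting at $\min I$, and the intervals $[y,y^+)$ between successive points of $Y$ are in $\GG$ and have the same value. We include the mirror image of this case.
\item[(c)] $I$ has a definable partition into members of $\GG$ whose index, coloured by $\tau$, is a shuffle.
\end{enumerate}
Then $\GG$ contains all intervals.
\end{lem}

\begin{proof}
Call an interval \emph{good} if all its subintervals are in $\GG$. By (a), the union of two consecutive good intervals is good. Write $x\sim y$ if the closed interval between $x$ and $y$ is good. This is an equivalence relation with convex classes.

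We show that each class is good. Let $I$ be a subinterval of a class and let $x\in I$. Suppose that $I$ has no greatest element. By Lemma~\ref{lem:cof}, take an $\omega$-like cofinal $Y\subseteq I$ above $x$, and colour $y\in Y$ by $\tau([y,y^+))$. For $y<y'$ in $Y$, a finite automaton computes $\tau([y,y'))$ from these colours. Ramsey's Theorem for this colouring of pairs is a sentence true in $(\omega,<)$. So by Theorem~\ref{thm:siefkes}, $Y$ has a cofinal homogeneous subset. By (b), $I$ has a final segment in $\GG$ above $x$. Similarly, if $I$ has no least element, it has an initial segment in $\GG$ below $x$. What remains of $I$ lies between two points of the class, so $I\in\GG$ by (a).

It follows that no two classes are consecutive. If there were several classes, their index would thus be dense. Take a non-empty open interval $J$ of the index on which $\tau$ takes the fewest values, and let $U$ be the union of the classes in $J$. Every subinterval of $J$ without endpoints is a shuffle. Now take a subinterval of $U$, and remove its parts in the first and last classes that it meets, if these exist. The rest is empty, or is in $\GG$ by (c). So $U$ is good by (a), although it meets several classes. Hence there is only one class.
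\end{proof}

\subsection{The Type of a Shuffle}

\begin{prop}\label{prop:shuffle}
Two shuffles in which the same colours occur have the same types, in whichever models they lie.
\end{prop}

\begin{proof}
We reason by induction on the depth, depth $0$ being clear. Assume the result for all lists of depth $n$. Let $(A,f)$ and $(A',f')$ be shuffles with the same colours, and let $h$ be a further colouring of $A$. By symmetry, it suffices to expand $(A',f')$ to the same type of depth $n$ as $(A,(f,h))$.

The \emph{shape} of an interval records whether it is a singleton, which endpoints it has, and their original colours. For an interval $I$ of $A$, let $\tau(I)$ consist of its shape and of its type of depth $n$ under $(f,h)$. Let $I\in\GG$ if every interval of $A'$ with this shape has an expansion with this type. Membership in $\GG$ depends only on $\tau(I)$, so $\GG$ is definable in the model of $A$. We must show that $A\in\GG$.

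We apply Lemma~\ref{lem:ind}. Its hypothesis on $\tau$ follows from Lemma~\ref{lem:sum}, and singletons are in $\GG$. In each of the cases (a)--(c), let $I'$ be an interval of $A'$ with the shape of $I$. We shall partition $I'$ and label its parts by the values of the parts of $I$, so that each part has the shape of its label. The two indices will both have two elements, or both be $\omega$-like (or reversed $\omega$-like) with one label, or both be shuffles with the same labels. They then have the same types of depth $n$, by Theorem~\ref{thm:siefkes} or by the induction hypothesis. Since the parts of $I$ are in $\GG$, Lemma~\ref{lem:choice} expands all parts of $I'$ to the types in their labels. Lemma~\ref{lem:sum} then gives $I\in\GG$.

\emph{Case} (a). Let $I=I_1\cup I_2$. If $I_1$ has a greatest element, then $I_2$ has no least one. Cut $I'$ just after its least element if $I_1$ is a singleton, and just after an interior point with the colour of $\max I_1$ otherwise. The case where $I_2$ has a least element is symmetric. In the remaining case, cut $I'$ at a gap, using Lemma~\ref{lem:cof}.

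\emph{Case} (b). Each part has a least element of a fixed colour $c$, and no greatest element. By Lemma~\ref{lem:cof}, $I'$ has an $\omega$-like cofinal set of points of colour $c$. Add $\min I'$ to this set, and cut just before each of its points.

\emph{Case} (c). Here $I$ and $I'$ have no endpoints. Let $T$ be the set of values of the parts of $I$. If all their shapes are singletons, then every original colour occurs among them. Call the elements of $T\times\{0,1,2\}$ \emph{names}.

We apply the Baire Scheme in $I'$. The \emph{blocks} of a partial function are the maximal intervals of its domain. A condition is a partial function $p$ such that:
\begin{itemize}
\item the complement of $\dom p$ is a union of open intervals $(a,b)$, and is unbounded in both directions;
\item on each block, $p$ records a constant name whose shape is that of the block, and $p$ marks the least and greatest elements of the block, if any.
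\end{itemize}
The requirement for $x\leq y$ has two parts. First, $x,y\in\dom p$. Second, blocks of every name occur below $x$ and above $y$, and also between $x$ and $y$ unless these share a block.

A block of any shape can be inserted strictly inside any $(a,b)$ disjoint from $\dom p$. We take as its ends either points of the prescribed colours or gaps, so that the complement of the domain remains open. A given $x\notin\dom p$ can be put in the interior of such a block if some shape in $T$ is not a singleton. Otherwise $x$ can be made a singleton block of its own colour. So the requirements can be met.

Let $g$ be generic, and partition $I'$ into the maximal intervals on which $g$ records a constant name. By the requirements, any two points of a part $K$ share a block in some condition included in $g$. So a point marked as least or greatest in its block is least or greatest in $K$. If the shape prescribes no least element, then $K$ has none, being a union of blocks with none. The same holds for greatest elements, and $K$ is a singleton exactly when its blocks are. Thus $K$ has the prescribed shape.

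Finally, take two distinct parts and a label in $T$. One of the three names with that label differs from the names of both parts, so some part with that label lies strictly between them. Similarly there is no first or last part. The index is therefore a shuffle with set of labels $T$.

This concludes the proof of Proposition~\ref{prop:shuffle}.
\end{proof}

\begin{thm}\label{thm:chain}
Every chain is pseudo-standard.
\end{thm}

\begin{proof}
Fix $\bar\Lambda$. Let $\tau(I)$ be the $\bar\Lambda$-type of $I$, and let $I\in\GG$ if some countable standard chain has this type. In each case of Lemma~\ref{lem:ind}, replace the parts by countable standard chains of the same types. Replace the index by two points, by $\omega$ or its reverse, or by the rationals with every label dense. This preserves the type of the sum, by Lemma~\ref{lem:sum}, Theorem~\ref{thm:siefkes} and Proposition~\ref{prop:shuffle}. So the whole chain is in $\GG$.
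\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completeness}
\label{sec:compl}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\begin{thm}[Main Theorem]\label{thm:main}
Let $\xi$ be one of the following sentences:
\begin{enumerate}
\item $\Sep_k$, for any $k\geq1$ and any vocabulary;
\item $\Excl_P$, for any finite planar graph $P$ and any vocabulary;
\item ``$<$ is a linear order'', where all other relations are unary.
\end{enumerate}
Then for every sentence $\chi$,
\[
\BMSO+\xi\vdash\chi
\quad\text{if and only if}\quad
\chi\text{ holds in all countable standard models of }\xi.
\]
\end{thm}

\begin{proof}
Soundness is Proposition~\ref{prop:sound}. If $\chi$ is not provable, then $\xi\wedge\neg\chi$ has a model, by the completeness of first-order logic. This model is pseudo-standard, by Theorem~\ref{thm:tw}, Proposition~\ref{prop:minor} and Theorem~\ref{thm:chain}. So $\xi\wedge\neg\chi$ has a countable standard model.
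\end{proof}

\subsection{The Exact Scope for Graphs}
Present a simple graph by its vertices and edges, with the incidence relation, so that sets of edges can be quantified. A class of countable graphs has bounded tree-width if the finite subgraphs of its members do. This agrees with the definition by infinite tree decompositions~\cite{KT90}.

\begin{cor}\label{cor:boundary}
Let $\mathcal K$ be a class of countable graphs defined by a sentence $\xi$. The following are equivalent.
\begin{enumerate}
\item $\mathcal K$ has bounded tree-width.
\item The theory of $\mathcal K$ is axiomatized over $\BMSO$ by a single sentence.
\item The theory of $\mathcal K$ is recursively enumerable.
\end{enumerate}
\end{cor}

\begin{proof}
Assume (1). The Gaifman graphs are subdivisions of the graphs in $\mathcal K$, so they also have bounded tree-width. By Lemma~\ref{lem:compact}, they satisfy $\Sep_k$ for some $k$. Theorem~\ref{thm:main}, applied to the sentences $\xi\to\chi$, shows that $\xi\wedge\Sep_k$ is as required in (2). Clearly (2) implies (3).

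The last implication is the argument of Seese~\cite{See91}. If (1) fails, every finite grid is a minor of a graph in $\mathcal K$~\cite{RS86b}. From a Turing machine one computes a sentence saying that no finite minor is a grid carrying a halting computation of that machine. This sentence holds throughout $\mathcal K$ if and only if the machine does not halt. So (3) fails.
\end{proof}

\subsection{The Language without $\Fin$}
The theory $\MSO_\Dir$ of~\cite{DR20} consists of comprehension, induction over the successors $S_d$ for $d\in\Dir$, and first-order tree axioms. We take the latter in the following form: the root is not a successor, the successors are injective with disjoint ranges, nothing is below the root, and $x<S_d(y)$ if and only if $x\leq y$.

In this theory $<$ is the strict ancestor relation, and the lexicographic order is a definable linear order. So here, as in linear orders, we may read $\Fin$ as the abbreviation $\Fin'$ of Remark~\ref{rem:fin}.

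\begin{cor}\label{cor:pure}
With this reading, the following hold in the usual language of $\MSO$.
\begin{enumerate}
\item Comprehension, the Baire Scheme and the axioms of linear orders axiomatize the monadic theory of countable linear orders. Adding ``dense without endpoints'' gives the monadic theory of $(\mathbb Q,<)$.
\item $\MSO_\Dir$ with the Baire Scheme axiomatizes the monadic theory of the full $\Dir$-ary tree.
\end{enumerate}
\end{cor}

\begin{proof}
Finite Induction is derivable by Remark~\ref{rem:fin}. Item (1) then follows from Theorem~\ref{thm:main} and Cantor's characterization of $\mathbb Q$. A model of the theory in (2) is interdefinable with a tree of structures whose local structures have $|\Dir|+1$ elements. It is pseudo-standard by Theorem~\ref{thm:tree}, and the tree axioms with the induction axiom have only one standard model.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
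\section{Undecidability without the Baire Scheme}
\label{sec:undec}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

In this Section, $\Dir=\{0,1\}$ and formulae are $\Fin$-free.

\begin{thm}\label{thm:undec}
The set of theorems of $\MSO_\Dir$ is undecidable.
\end{thm}

A complete, effectively axiomatized theory is decidable. So $\MSO_\Dir$ proves neither all instances of the Baire Scheme nor all instances of the determinacy scheme of~\cite{DR20}.

We construct a Henkin structure in which failures of choice detect whether a numerical function is bounded. We then use boundedness to count, as Boja\'nczyk, Parys and Toru\'nczyk~\cite{BPT16} do for the logic $\MSO{+}\mathsf U$. We rely on three known results.
\begin{enumerate}
\item[(R1)] No formula $\theta(x,X)$ selects one element of each non-empty subset $X$ of the standard binary tree~\cite{GS83} (see also~\cite{CL07}).
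\item[(R2)] Call two sequences of natural numbers \emph{equivalent} if they are bounded on the same sets of indices. A \emph{selection} from a sequence of vectors takes one coordinate of each vector. For each $a\geq2$ there is a sequence $\mathbf f$ in $\mathbb N^a$ such that for every sequence $\mathbf g$ in $\mathbb N^{a-1}$, some selection from $\mathbf f$ is equivalent to no selection from $\mathbf g$~\cite[\S2]{BPT16}.
\item[(R3)] For first-order logic with one binary relation, no decidable set contains all valid sentences and excludes all those that fail in some finite structure (Trakhtenbrot; see~\cite{BGG97}).
\end{enumerate}

\subsection{A Henkin Structure}
Let $T=\{0,1\}^*$, presented relationally. For $X\subseteq T$, put $X_n=\{w:0^n1w\in X\}$.

\begin{rem}\label{rem:local}
Let set variables range over a family of subsets of $T$ which is closed under arbitrary changes inside $0^n1T$. Suppose that $w$ and $w'$ have the same $m$-type in the standard structure $(T,\bar X_n)$. Then $0^n1w$ and $0^n1w'$ satisfy the same formulae of rank $m$ with parameters $\bar X$. Indeed, Duplicator plays her given strategy inside $0^n1T$ and copies Spoiler's moves elsewhere.
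\end{rem}

For each $N$, there is a non-empty $U^N\subseteq T$ such that no formula of rank at most $N$, with parameter $U^N$, defines a singleton subset of $U^N$. Otherwise the finitely many such formulae could be combined to contradict (R1). Put $V^N=0^N1U^N$.

The \emph{cost} $c(X)$ is the least length of a formula which defines $X$ in the standard tree, using some of the sets $V^N$ as parameters. It is $\infty$ if there is no such formula. Singletons have finite cost. For non-empty $X$, put $d(X)=\min_{x\in X}c(\{x\})$. We have
\begin{equation}\label{eq:cost}
N<d(V^N)<\infty.
\end{equation}
Indeed, if $c(\{0^N1w\})\leq N$, then by Remark~\ref{rem:local} the $N$-type of $w$ in $(T,U^N)$ defines $\{w\}$. So $w\notin U^N$.

Let $\mathfrak H$ be the tree $T$ equipped with those sets $X$ for which $\limsup_n c(X_n)<\infty$.

\begin{lem}
$\mathfrak H$ satisfies $\MSO_\Dir$.
\end{lem}

\begin{proof}
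Only comprehension needs a proof. Singletons are in $\mathfrak H$, so let $Y$ be defined in $\mathfrak H$ by a formula of rank $m$ with set parameters $\bar X$. By Remark~\ref{rem:local}, each $Y_n$ is a union of $m$-types of the standard structure $(T,\bar X_n)$. So $Y_n$ is defined from $\bar X_n$ by one of finitely many formulae. For large $n$, the sets $\bar X_n$ have bounded cost. Substituting their definitions bounds $c(Y_n)$.
\end{proof}

\subsection{Boundedness and Counting}
Identify $n\in\omega$ with the node $0^n$. All subsets of $\omega$ are then in $\mathfrak H$. A \emph{weight} is a set $X$ of $\mathfrak H$ with every $X_n$ non-empty. It represents the function $f_X(n)=d(X_n)$. We need two facts.
\begin{itemize}
\item Every $f:\omega\to\mathbb N$ is equivalent to some $f_X$. Take $X_n=V^{f(n)}$ and use~\eqref{eq:cost}.
\item ``$f_X$ is bounded on $A$'' is definable in $\mathfrak H$. It holds if and only if $\mathfrak H$ has a set $Y$ such that $Y_n$ is a singleton subset of $X_n$ for all $n\in A$.
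\end{itemize}

Partition $\omega$ into intervals of bounded length, called \emph{segments}, given by the set of their first elements. A \emph{selector} is a subset of $\omega$ meeting each segment exactly once.

\begin{lem}\label{lem:count}
For sets $A,B\subseteq\omega$ meeting every segment, a fixed formula expresses in $\mathfrak H$ that $|A\cap I|\leq|B\cap I|$ for almost all segments $I$.
\end{lem}

\begin{proof}
The formula says that for every weight $X$ there is a weight $X'$ with the following property. For every selector $s\subseteq A$ there is a selector $t\subseteq B$ such that, for every union $K$ of segments, $f_X$ is bounded on $s\cap K$ if and only if $f_{X'}$ is bounded on $t\cap K$.

Suppose that the inequality holds for almost all $I$. Take a function whose values on $B\cap I$ include those of $f_X$ on $A\cap I$, for these $I$. Any weight $X'$ representing an equivalent function is as required.

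Otherwise there are $a>b$ such that $|A\cap I|=a$ and $|B\cap I|=b$ for infinitely many $I$. Write the sequence $\mathbf f$ of (R2) on these sets $A\cap I$, and let $X$ represent an equivalent function. Any $X'$ yields on the sets $B\cap I$ a sequence in $\mathbb N^b$, which we pad to $\mathbb N^{a-1}$ by repeating a coordinate. By (R2), the formula fails.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:undec}}
Take segments of constant length $N$, with positions $1,\dots,N$. Call a selector \emph{constant} if it picks the same position in almost all segments. This is definable by Lemma~\ref{lem:count}. Indeed, we merge neighbouring segments in pairs, in both possible ways, and compare the numbers of positions up to the selector in the two halves.

Constant selectors, modulo finite differences, represent the numbers $1,\dots,N$. Addition is definable, since $a+b=c$ holds if and only if $a<c$ and the sets of positions $[1,b]$ and $(a,c]$ have equal size in almost all segments. A set $Z\subseteq\omega$ represents the set of constant selectors almost included in it, and all subsets of $\{1,\dots,N\}$ arise in this way. So formulae independent of $N$ interpret $(\{1,\dots,N\},+)$, with all its subsets, in $\mathfrak H$.

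Addition and set quantifiers define divisibility. They therefore define $x(x+1)=\mathrm{lcm}(x,x+1)$ and the pairing function $(x+y)^2+x$, as far as their values are at most $N$. With further set parameters and $N$ large, fixed formulae thus interpret in $\mathfrak H$ every finite structure with one binary relation.

For a first-order sentence $\alpha$, let $\alpha^*$ say the following: whenever the parameters make these formulae define a non-empty structure modulo a congruence, that structure satisfies $\alpha$. If $\alpha$ is valid, then $\MSO_\Dir\vdash\alpha^*$. If $\alpha$ fails in a finite structure, then $\alpha^*$ fails in $\mathfrak H$, so $\MSO_\Dir\nvdash\alpha^*$. By (R3), provability in $\MSO_\Dir$ is undecidable. This concludes the proof of Theorem~\ref{thm:undec}.\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

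We have shown that comprehension, induction on finite sets and the Baire Category Theorem prove all monadic truths about countable structures of bounded tree-width and about countable linear orders. Positional determinacy, an axiom in~\cite{DR20}, becomes a theorem. Without the Baire Scheme, provability on the binary tree is undecidable. Two questions remain.

\subsection{The finiteness predicate}
In the absence of a definable linear order, our proofs use $\Fin$ as a primitive, even when the conclusion does not mention it. It is not definable on, for instance, an infinite star. We do not know whether a natural $\Fin$-free fragment of $\BMSO$ is complete on bounded tree-width.

\subsection{Bounded clique-width}
Graphs of bounded tree-width and linear orders both have bounded clique-width, and it is natural to ask whether $\BMSO$ is complete in that generality. Our two arguments are rather different, and we do not know how to combine them.

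\end{document}
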